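\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbb H}
\newcommand{\GRT}{\mathrm{GRT}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\HMod}{\mathrm{HMod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ft}{\mathfrak{ft}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
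\newcommand{\M}{\mathcal M}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title{The Grothendieck--Teichm\"uller group through handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck--Teichm\"uller group acts on the rational cyclic framed little disks operad, and hence on the rational homology of the handlebody groups. We show that the latter action is faithful in each fixed genus $g\geq 2$, and that it contains every finite dimensional representation, up to twists, sums and subquotients.
\end{abstract}
\maketitle

\section{Introduction}

Let $\sP$ be a cyclic operad. Gluing its operations along graphs produces the derived modular envelope of $\sP$, and every homotopy automorphism of $\sP$ acts on the homology of this envelope.

For the framed little disks operad both the envelope and the automorphisms are known. By Giansiracusa \cite{Gi}, the part of the envelope of genus $g\geq 2$ with $n$ legs is a classifying space for the handlebody group $\HMod_g^n$, the mapping class group of a genus $g$ handlebody with $n$ parametrized disks on its boundary. By Willwacher \cite{W}, the homotopy automorphisms of the cyclic Batalin--Vilkovisky Hopf cooperad $\mathsf{BV}^c$, which is a rational model of the operad, form the Grothendieck--Teichm\"uller group $\GRT=\Gm\ltimes\GRT_1$. After choosing a rational Drinfeld associator we therefore have an action of $\GRT$ on
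\[
H_\bullet(\HMod_g^n):=H_\bullet(\HMod_g^n,\Q).
\]

The factor $\Gm$ acts through the weight grading. In genus zero the weight equals the degree, so that $\GRT_1$ acts trivially. Our main result is that from genus two on the homology sees all of $\GRT_1$, and even all of the enveloping algebra $U(\grt_1)$ of its graded Lie algebra.

\begin{thm}\label{thm:main}
Let $g\geq 2$. Every nonzero element of $U(\grt_1)$ acts nontrivially on $H_\bullet(\HMod_g^n)$ for all sufficiently large $n$.
\end{thm}

\begin{cor}\label{cor:faithful}
Let $g\geq 2$.
\begin{enumerate}
\item A homotopy automorphism of the cyclic Hopf cooperad $\mathsf{BV}^c$ is determined up to homotopy by its action on $\bigoplus_n H_\bullet(\HMod_g^n)$.
\item Every finite dimensional algebraic representation of $\GRT$ is, for all sufficiently large $n$, a subquotient of a finite sum of twists of $H_\bullet(\HMod_g^n)$ by characters of $\Gm$.
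\end{enumerate}
\end{cor}

The group $\GRT$ is the Galois group of mixed Tate motives over $\mathbb Z$, by Brown's theorem \cite{Br} and the recent proof of the Deligne--Drinfeld conjecture \cite{OAI}. Hence (2) applies to all such motives. We do not use either result below.

Since the framed little disks operad is cyclically formal \cite{GS,CIW}, every associator identifies $H_\bullet(\HMod_g^n)$ with the homology of the derived modular envelope of $\mathsf{BV}$. Associators form a $\GRT$-torsor. Thus (1) says that these identifications, for one genus $g\geq2$ and all $n$, determine the associator.

We deduce Theorem \ref{thm:main} from a quantitative statement about the handlebody groups $\HMod_{g,n}$ with $n$ marked points instead of disks. Let
\[
X_{m,N}\subset H_\bullet(\HMod_{g,1+m+N})
\]
be the subspace on which the permutations of the last $N$ points act by the sign.

\begin{thm}\label{thm:quant}
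Let $g\geq 2$, $0\neq u\in U(\grt_1)$ and $\epsilon>0$. For every sufficiently large $m$ there are infinitely many $N$ such that
\[
\dim\ker\big(u\colon X_{m,N}\to X_{m,N}\big)<\epsilon\,\dim X_{m,N}.
\]
\end{thm}

No homology class is constructed in the proof. We fiber $B\HMod_{g,n+1}$ over $B\HMod_{g,1}$, with fiber a configuration space of a punctured surface. We then show that a suitable part of the homology of the fiber is, up to a small error, divisible by any prescribed representation of the automorphism group of the Malcev completed surface group (Theorem \ref{thm:div}). This makes the kernel of $u$ small, while a weighted Euler characteristic shows that $X_{m,N}$ is large. The method needs many marked points. It gives no information for fixed $n$, in particular none for $n=0$.

Faithfulness of the Grothendieck--Teichm\"uller action was known up to homotopy on the chain operad \cite{Ta} and on the stable operad \cite{Ho} of little disks. The profinite analog of Willwacher's theorem is in \cite{RS}. The cohomology of handlebody groups in weight $2$ is computed in \cite{BBW}, but $\grt_1$ only starts in weight $3$. The action of mapping class groups on the homology of configuration spaces has been studied in \cite{Mo,BMW,DH}, and Dupont and Hain \cite{DH} also use maps to handlebodies to detect elements. The idea of playing an extra symmetry against an Euler characteristic is modeled on L\"uck's vanishing theorem for mapping tori \cite{Lu}.

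\section{Prerequisites}

\subsection{Conventions}\label{sec:conv}
We work over $\Q$ and fix $g\geq 2$. Representations are algebraic, and finite dimensional unless they occur as terms of a complex. The homology of a pro-unipotent group is its continuous homology, that is, the limit over its nilpotent quotients. The same convention applies to homotopy colimits of classifying spaces of such groups, and dually to their differential forms.

For an endomorphism $u$ of a finite dimensional vector space $X$ we write
\[
k_u(X)=\dim\ker u=\dim\operatorname{coker}u .
\]
This number does not increase when passing to a $u$-stable subquotient, and it is subadditive in extensions. Hence $k_u(Y)\leq k_u(X)+k_u(Z)$ for every $u$-equivariant exact sequence $X\to Y\to Z$. Likewise, $k_u$ of the abutment of a $u$-equivariant spectral sequence is at most $k_u$ of any page.

\subsection{Chord diagrams and stable graphs}
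The Lie algebra $\ft((S))$ has generators $t_{ij}=t_{ji}$ of weight one, for $i,j\in S$, and relations $\sum_jt_{ij}=0$ and $[t_{ij},t_{kl}]=0$ for $\{i,j\}\cap\{k,l\}=\emptyset$. The elements $t_{ii}$ are central. From now on $\sP$ denotes the cyclic operad in groupoids of parenthesized ribbon chord diagrams. The objects of $\sP((S))$ are the planar trivalent trees with leaves $S$, and every set of morphisms is a copy of the pro-unipotent group $\exp\ft((S))$.

We need two facts. First, $\GRT$ acts on the cyclic operad $\sP$, and this action realizes its identification with the homotopy automorphisms of $\mathsf{BV}^c$ \cite[Section 5]{W}. The action fixes the objects and commutes with the deletion of legs. The torus $\Gm$ acts by the weight, and $\GRT_1$ fixes the $t_{ii}$. Second, our associator identifies $\sP$ with the Malcev completion of the cyclic operad of parenthesized ribbon braids, which models the framed little disks \cite{CIW}.

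Let $\cG_{g,n}$ be the category of connected graphs of loop order $g$ with $n$ numbered legs and all vertices at least trivalent. Its morphisms are generated by isomorphisms and contractions of non-loop edges. For $\Gamma\in\cG_{g,n}$ let $\sK^{fr}_\Gamma$ be the quotient of $\prod_v\sP((v))$ by the central elements $t_{hh}-t_{h'h'}$, one for each edge $\{h,h'\}$. Let $\sK_\Gamma$ be the further quotient by the $t_{ll}$ for the legs $l$, and $\fk_\Gamma$ its Lie algebra. Then
\begin{equation}\label{equ:Hk}
H_\bullet(\fk_\Gamma)\cong H_\bullet\big((S^1)^{E\Gamma}\big)\otimes\bigotimes_vH_\bullet(\M_{0,v}),
\end{equation}
and $H_i$ has weight $i$. Operadic composition makes both groupoids functorial in $\Gamma$, and we set
\[
\cX_g^n=\hocolim_{\Gamma\in\cG_{g,n}}B\sK_\Gamma^{fr},\qquad
\cX_{g,n}=\hocolim_{\Gamma\in\cG_{g,n}}B\sK_\Gamma .
\]
The first space is the derived modular envelope of $B\sP$. Indeed, the bivalent vertices allowed in the usual formula form a bar construction on each edge, which divides out one circle. The second space is the quotient of the first by the rotations of the legs.

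The same definitions can be made with ribbon braids in place of chord diagrams. We call this the \emph{topological version}. There $B\sK_\Gamma$ is the stratum of the real oriented blow-up of $\overline{\M}_{g,n}$ over the curves with rational components and dual graph identified with $\Gamma$, and the two homotopy colimits are $B\HMod_g^n$ and $B\HMod_{g,n}$, see \cite{Gi,HP}. All groups that occur in these diagrams, and in the fibers considered below, are iterated extensions of free groups with trivial action on homology. Malcev completion therefore does not change their rational homology. We obtain
\[
H_\bullet(\cX_g^n)\cong H_\bullet(\HMod_g^n),\qquad H_\bullet(\cX_{g,n})\cong H_\bullet(\HMod_{g,n}),
\]
and these isomorphisms define the $\GRT$-actions of the introduction.

\subsection{The surface Lie algebra}
Let $\Sigma$ be a closed oriented pointed surface of genus $g$. The Malcev Lie algebra of $\pi_1\Sigma$ is the completion $\fp$ of
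\[
\Lie(a_1,b_1,\dots,a_g,b_g)\big/\big(\textstyle\sum_i[a_i,b_i]\big).
\]
The continuous Chevalley--Eilenberg algebra of $\fp$ is the minimal model of $\Sigma$, and we denote its augmentation ideal by $A$. Put $H=H^1(\Sigma)\subset A^1$ and $\nu=H^2(\Sigma)$. The pro-algebraic group
\[
\cA=\Aut(\fp)
\]
acts on $A$. It is a split extension of $\mathrm{GSp}(H)$ by a pro-unipotent group.

We define the \emph{size} $\|V\|$ of a representation of $\cA$ to be the number of irreducible summands of its restriction to $\mathrm{SL}_2^g\subset\mathrm{Sp}(H)$. The size is additive in exact sequences. The summands of $\Sym^MH$ are indexed by the decompositions $M=M_1+\dots+M_g$, so that for fixed $V$ the Clebsch--Gordan rule gives
\begin{equation}\label{equ:CG}
\|V\otimes\Sym^MH\|=\dim V\cdot\frac{M^{g-1}}{(g-1)!}+O(M^{g-2}).
\end{equation}

For a Lie algebra $\fg$ let
\[
K(\fg)=\Sym\big((A\otimes\fg)[1]\big)
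\]
be the Chevalley--Eilenberg chain complex of the dg Lie algebra $A\otimes\fg$. It is a complex of $\cA$-representations in cohomological degrees $\geq0$. If $\fg$ is graded by $\mathbb N^n$ and $S\subset[n]=\{1,\dots,n\}$, then $K(\fg)_S$ denotes the part whose multidegree is the indicator function of $S$.

Let $\Delta\subset\Sigma^n$ be the locus where two points agree or one of them is the base point. By \cite{Pe,GH} there is an $S_n$-equivariant isomorphism
\begin{equation}\label{equ:CE}
H^{n+j}(\Sigma^n,\Delta)\cong H^j\big(K(\Lie(y_1,\dots,y_n))_{[n]}\big)\otimes\sgn .
\end{equation}
It holds naturally for all pointed spaces of finite rational type, with $A$ replaced by the reduced polynomial forms.

\section{Handlebody homology with coefficients}

\subsection{Two spectral sequences}

\begin{prop}\label{prop:ss}
There is a functor $V\mapsto\HH_\bullet(V)$ from representations of $\cA$ to graded representations of $\GRT$, taking short exact sequences to long exact sequences, with the following properties.
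\begin{enumerate}
\item For every $G\in\cG_{g,1}$ the group $\exp(\fk_G)\rtimes\GRT$ acts on $\fp$, and there is a $\GRT$-equivariant spectral sequence
\[
E^1_{p,q}=\bigoplus_{G_0\to\dots\to G_p}H_q(\fk_{G_0},V)_{\Aut(G_0\to\dots\to G_p)}\Rightarrow\HH_{p+q}(V).
\]
The sum is over the finitely many isomorphism classes of chains of non-invertible morphisms in $\cG_{g,1}$.
\item There is a $\GRT\times S_n$-equivariant spectral sequence
\[
E^2_{p,n-j}=\HH_p\Big(H^j\big(K(\Lie(y_1,\dots,y_n))_{[n]}\big)\otimes\nu^{-n}\Big)\otimes\sgn\Rightarrow H_{p+n-j}(\HMod_{g,n+1}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Number the legs $0,\dots,n$. Deleting the legs $1,\dots,n$ of $\Gamma$ and stabilizing gives a graph $G\in\cG_{g,1}$, the core of $\Gamma$, and a surjection $\sK_\Gamma\to\sK_G$. The core functor is an opfibration: one lifts a contraction of edges of $G$ by contracting all edges of $\Gamma$ that lie over them.

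For an object $o$ of $\sK_G$ let $F_n=F_n(G,o)$ be the homotopy colimit, over all $\Gamma$ with core $G$, of the comma groupoids $\sK_\Gamma/o$. Let $\partial F_n\subset F_n$ be the part indexed by those $\Gamma$ in which some edge cuts off a tree. Put $Z=F_1/\partial F_1$. Deleting all but one of the legs $1,\dots,n$ defines $n$ maps $F_n\to Z$. If an edge cuts off a tree carrying the legs $i,j\neq0$, then the $i$-th and the $j$-th map agree. If the tree carries the legs $0$ and $i$, then the $i$-th map is constant. We hence have a map of pairs
\begin{equation}\label{equ:pairs}
(F_n,\partial F_n)\to(Z^n,\Delta).
\end{equation}
It is functorial in $(G,o)$ and equivariant for $\GRT\times S_n$.

In the topological version, $F_n$ is the decomposition into strata of a fiber of the forgetful map between the real oriented blow-ups of $\overline\M_{g,n+1}$ and $\overline\M_{g,1}$. This map is a fiber bundle. Over an interior point its fiber is the Fulton--MacPherson--Axelrod--Singer compactification of the configuration space of $n$ points in $\Sigma\setminus\{pt\}$. Here $\partial F_n$ corresponds to the boundary, $Z$ to $\Sigma$, and \eqref{equ:pairs} to the blow-down map. So \eqref{equ:pairs} is an isomorphism on relative cohomology, the pair $(F_n,\partial F_n)$ satisfies Poincar\'e duality in dimension $2n$, and all morphisms in $(G,o)$ induce homology isomorphisms. These three statements persist after Malcev completion.

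In particular, the minimal model of $Z(G,o)$ is the Chevalley--Eilenberg algebra of a Lie algebra $\fp_{G,o}\cong\fp$. It is the Malcev Lie algebra of the graph of groups $F_1$, modulo the boundary loop. The morphisms in $(G,o)$ and the elements of $\GRT$ act on these Lie algebras compatibly and algebraically. A representation $V$ of $\cA$ therefore defines a $\GRT$-equivariant local system on $\cX_{g,1}$. We let $\HH_\bullet(V)$ be its homology. Then (1) is the spectral sequence of the homotopy colimit.

Poincar\'e duality is given by the cup product, so the isomorphism
\[
H_{n-j}(F_n)\cong H^{n+j}(Z^n,\Delta)\otimes H_{2n}(Z^n,\Delta)
\]
is natural and $\GRT$-equivariant. By \eqref{equ:CE} the right-hand side is the local system attached to the representation displayed in (2). Hence (2) is the Leray spectral sequence of $\cX_{g,n+1}\to\cX_{g,1}$.
\end{proof}

By (1) there is a number $D=D(g)$ with $\HH_p=0$ for $p>D$. Tensoring $V$ with a power of $\nu$ only shifts the weights in $\HH_\bullet(V)$.

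\subsection{The action on $\fp$}

\begin{lemma}\label{lem:outer}
For every $G\in\cG_{g,1}$, the kernel of the action of $\fk_G\rtimes\grt_1$ on $\fp$ is contained in $\fk_G$. The same holds for the completed Lie algebras.
\end{lemma}

\begin{proof}
By contracting a spanning tree we may assume that $G$ has one vertex. Let $\Gamma$ be obtained by attaching a second leg to this vertex, and let $\mathfrak v$ be the quotient of $\ker(\fk_\Gamma\to\fk_G)$ by $t_{01}$. This is the Malcev Lie algebra of the planar surface obtained by cutting $\Sigma$ along $g$ meridians.

The map $\mathfrak v\to\fp$ is injective. Indeed, $\mathfrak v$ has free generators with leading terms
\[
a_1,\dots,a_g,\ [b_1,a_1],\dots,[b_{g-1},a_{g-1}].
\]
By Lazard elimination, the ideal of $\fp$ generated by the $a_i$ is the free Lie algebra on the $\Lie(b_1,\dots,b_g)$-module with generators $a_i$ and relation $\sum b_i\cdot a_i=0$. The displayed elements are linearly independent in this module.

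Suppose now that $\psi\in\grt_1$ and $\kappa\in\fk_G$ act in the same way on $\fp$, and hence on $\mathfrak v$. Keeping only the leg $1$ and three of the $2g$ half-edges defines a $\GRT$-equivariant map from $\fk_\Gamma$ to the free Lie algebra $\ft((4))/(t_{ii})=\Lie(x,y)$. It induces a surjection from $\mathfrak v$. The element $\kappa$ acts by the bracket with a lift to $\fk_\Gamma$, so it induces an inner derivation of $\Lie(x,y)$. The element $\psi$ induces the Ihara derivation $x\mapsto0$, $y\mapsto[y,\psi]$. The centralizer of $x$ is $\Q x$, and $\psi$ has weights $\geq3$. Thus this derivation is inner only if $\psi=0$.
\end{proof}

\subsection{Estimates}

\begin{prop}\label{prop:est}
\begin{enumerate}
\item There is a constant $C=C(g)$ such that $\dim\HH_\bullet(Y)\leq C\|Y\|$ for all representations $Y$ of $\cA$.
\item Let $0\neq u\in U(\grt_1)$ and $\epsilon>0$. There is a representation $Q\neq0$ of $\cA$ such that for all $Y$
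\[
k_u\big(\HH_\bullet(Q\otimes Y)\big)\leq\epsilon\,\dim Q\cdot\|Y\|.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:ss}(1) it suffices to prove both statements for $H_\bullet(\fk_G,-)$, with one $Q$ for all $G$.

(1) Consider the $g$ edges outside a spanning tree of $G$. Their twists span a central subalgebra $\Q^g\subset\fk_G$. The corresponding meridians form a basis of a Lagrangian subspace. So in a suitable symplectic basis, $\Q^g$ acts on $H$ as the strictly upper triangular part of $\mathfrak{sl}_2^g$. Filtering $Y$ by representations of $\mathrm{GSp}(H)$, we get $\dim H_\bullet(\Q^g,Y)\leq2^g\|Y\|$. The quotient $\fk_G/\Q^g$ acts nilpotently on this space and has finite dimensional homology. Hence there is a constant $C_0$ such that
\begin{equation}\label{equ:RY}
\dim H_\bullet(\fk_G,R\otimes Y)\leq C_0\dim R\cdot\|Y\|
\end{equation}
for $R=\Q$, and then for every nilpotent $\fk_G$-module $R$.

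(2) Choose a finite dimensional graded quotient $\mathfrak n$ of $\grt_1$ such that $u$ is nonzero in $U(\mathfrak n)$, and let $d$ be its lowest weight. Put $E=U(\mathfrak n)/U(\mathfrak n)_{>w}$. Since $U(\mathfrak n)$ has no zero divisors, the kernel of $u$ on $E$ lies in weights $>w-d$. The dimension of $E$ is asymptotic to a multiple of $w^{\dim\mathfrak n}$. So for large $w$ we have $k_u(E)\leq\epsilon\dim E$.

Let $\fk_G$ act trivially on $E$. By Lemma \ref{lem:outer}, $E$ is then a representation of the image of $\exp(\fk_G)\rtimes\GRT_1$ in $\cA$. Every representation of a closed subgroup is a subquotient of a restricted one. We can therefore choose a representation $Q_0$ of $\cA$ that has $E$ as a subquotient for each of the finitely many $G$. Put $Q=Q_0^{\otimes r}$, where $(1-\dim E/\dim Q_0)^r\leq\epsilon$. For each $G$, the module $Q$ has a filtration whose quotients are of the form $E\otimes R$, except for some of total dimension at most $\epsilon\dim Q$.

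Now $H_\bullet(\fk_G,E\otimes R\otimes Y)=E\otimes H_\bullet(\fk_G,R\otimes Y)$. As $\grt_1$ acts nilpotently on the second factor, this module is an iterated extension of copies of $E$. Using \eqref{equ:RY} for both kinds of quotients we find
\[
k_u\big(H_\bullet(\fk_G,Q\otimes Y)\big)\leq2\epsilon\,C_0\dim Q\cdot\|Y\|.
\]
Since $\epsilon$ was arbitrary, this proves (2).
\end{proof}

\section{Configuration spaces and representations of $\Aut(\fp)$}

\subsection{The complexes $K_N$ and $K'_N$}
Fix $m\geq1$ and put $L=\Lie(y_1,\dots,y_m)$. Let $K_N$ be the part of $K(\Lie(x,y_1,\dots,y_m))$ of degree $N$ in $x$ and degree one in each $y_i$. Taking $S_N$-antiinvariants in Proposition \ref{prop:ss}(2), we obtain a spectral sequence of $\grt_1$-modules
\begin{equation}\label{equ:ssX}
E^2_{p,-j}=\HH_p(H^j(K_N))\Rightarrow X_{m,N}.
\end{equation}

The ideal generated by the $y_i$ is the free Lie algebra on the elements $\mathrm{ad}_x^ky_i$, which we write as $t_i^ky_i$. Hence
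\[
\bigoplus_NK_N=\Sym(A[1]x)\otimes\Q[t_1,\dots,t_m]\otimes K(L)_{[m]}.
\]
Replacing the first factor by $\Sym(Hx)$ defines subcomplexes $K'_N\subset K_N$. Their differential is
\[
d_0+\sum_{\alpha,i}\frac{\partial}{\partial h_\alpha}\,t_i\,\kappa_i(h_\alpha).
\]
Here $d_0$ is the differential of $K(L)$, the $h_\alpha$ form a basis of $H$, and $\kappa_i(h)$ multiplies the $A$-coefficient of the factor containing $y_i$ by $h$.

Filter $K_N$ by the number of factors in $Ax$ that do not lie in $Hx$. The cohomology of $(A/H)[1]$ is the line $\nu$ in degree one. Only two steps of the filtration contribute, and we get a long exact sequence
\begin{equation}\label{equ:les}
\cdots\to H^j(K'_N)\to H^j(K_N)\to H^{j-1}(K'_{N-1})\otimes\nu\to H^{j+1}(K'_N)\to\cdots.
\end{equation}

We write $V_N=H^0(K'_N)=H^0(K_N)$, and
\[
\theta=2g-1,\qquad\theta_m=\theta(\theta+1)\cdots(\theta+m-1).
\]
The \emph{density} of a sequence of non-negative numbers is
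\[
[a_N]=\limsup_{z\to1^-}\,(1-z)^{m+g}\sum_Na_Nz^N .
\]
A sequence of representations is \emph{negligible} if its sequence of sizes has density zero.

\begin{thm}\label{thm:div}
\begin{enumerate}
\item For every $m$ the sequence $H^{>0}(K'_N)$ is negligible.
\item Let $b$ be a non-negative function on isomorphism classes of representations of $\cA$ such that:
\begin{enumerate}
\item in a short exact sequence, each of the three values of $b$ is at most the sum of the other two;
\item $b(Y)\leq C\|Y\|$ for a constant $C$;
\item for every $\epsilon>0$ there is $Q\neq0$ such that $b(Q\otimes Y)\leq\epsilon\dim Q\cdot\|Y\|$ for all $Y$.
\end{enumerate}
Then $[b(V_N)]/\theta_m\to0$ as $m\to\infty$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. The many copies of $x$ serve to twist the differential, which removes the higher cohomology. The letters $y_i$ supply many independent tensor factors, one of which is likely to contain $Q$.

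\subsection{Free quotients of $\fp$}
Let $\ff=\Lie(b_1,\dots,b_g)$, and let $\pi\colon\fp\to\hat\ff$ be the map that kills the $a_i$. Let $\xi\in H$ be the linear form dual to $b_1$, and let $\cP\subset\cA$ be the stabilizer of the line $\Q\xi$.

\begin{lemma}\label{lem:resfree}
The maps $\pi\circ\phi$, for $\phi\in\cP(\Q)$, are jointly injective.
\end{lemma}

\begin{proof}
The common kernel is closed and stable under the grading automorphisms. So it suffices to detect a homogeneous element $f\neq0$. Such an element is nonzero in some nilpotent matrix representation. That is, for some $k\geq2$ it does not vanish identically on the variety
\[
\Big\{(\mathbf a,\mathbf b)\in\mathfrak{sl}_k^{2g}\ \Big|\ \sum_i[\mathbf a_i,\mathbf b_i]=0\Big\}.
\]
This variety is irreducible, by \cite[Theorem 1.2]{CB} for the quiver with one vertex and $g\geq2$ loops. The locus where the $\mathbf b_i$ generate $\mathfrak{sl}_k$ is open and non-empty, and it is a vector bundle over an open subset of $\mathfrak{sl}_k^g$. It therefore contains a rational point with $f(\mathbf a,\mathbf b)\neq0$.

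Let $\fr$ be the kernel of the resulting surjection $\ff\to\mathfrak{sl}_k\times\ff^{ab}$. Hopf's formula and Whitehead's lemmas give
\[
\fr/[\fr,\ff]=H_2(\mathfrak{sl}_k\times\ff^{ab})=\Lambda^2\ff^{ab}=\ff_{\geq2}/\ff_{\geq3}.
\]
Lift $\mathbf a_i$ to $r_i\in\ff_{\geq2}$. Then $\sum[r_i,b_i]$ lies in $\fr\cap\ff_{\geq3}=[\fr,\ff]=\sum_i[\fr,b_i]$. After changing the lifts we may assume that $\sum[r_i,b_i]=0$. Then $\phi(a_i)=a_i+r_i$, $\phi(b_i)=b_i$ defines an automorphism of $\fp$ that acts trivially on $H$. The element $\pi\phi(f)$ maps to $f(\mathbf a,\mathbf b)\neq0$.
\end{proof}

Let $B\subset A$ be the reduced Chevalley--Eilenberg algebra of $\hat\ff$, embedded via $\pi$. It contains $\xi$, and its cohomology is concentrated in degree one. Define $K_B(-)\subset K(-)$ by using $B$ in place of $A$. For $c\geq1$ let
\[
R_c\subset H^0\big(K(\Lie(y_1,\dots,y_c))_{[c]}\big)
\]
be the $\cP$-subrepresentation generated by the cocycles that lie in $K_B$.

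\begin{lemma}\label{lem:tensor}
For every representation $Q$ of $\cP$, some tensor product $R_{c_1}\otimes\dots\otimes R_{c_e}$ has a subquotient that is a twist of $Q$ by a character.
\end{lemma}

\begin{proof}
Suppose that a point $\alpha$ of $\cP$, over any extension field, acts on every $R_c$ by a scalar $\lambda_c$. We claim that $\alpha=1$. A continuous Lie algebra map $\rho\colon\fp\to\hat\ff$ is a Maurer--Cartan element of $A\hat\otimes\hat\ff$, so that $e^\rho$ is a cocycle in the completion of $K(\ff)$. If $\rho$ factors through some $\pi\circ\phi$ with $\phi\in\cP(\Q)$, then the part of $e^\rho$ of degree $c$ in the $b_i$ lies in $R_c\otimes_{S_c}(\ff^{ab})^{\otimes c}$. Thus $\alpha$ multiplies it by $\lambda_c$.

Let $\alpha\xi=\lambda\xi$. Taking $\rho=\xi\otimes w$ with $0\neq w\in\ff$ of degree $c$ gives $\lambda_c=\lambda$. The quadratic term of $e^\rho$ for $c=1$ gives $\lambda_2=\lambda^2$. Hence all $\lambda_c$ equal $1$, and $\alpha$ fixes every $\pi\circ\phi$. By Lemma \ref{lem:resfree} we have $\alpha=1$.

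So the self-dual representations $\mathrm{End}(R_c)$ are jointly faithful, and $Q$ is a subquotient of a finite sum of tensor products of them. Let $R=R_1\otimes\dots\otimes R_c$ for large $c$. The representation $\mathrm{End}(R)$ contains a trivial summand, and its tensor square contains two. Hence $Q$ is a subquotient of a single power $R^{\otimes a}\otimes(R^*)^{\otimes a}$. Finally, $R^*\otimes\det R$ is a summand of a tensor power of $R$.
\end{proof}

\subsection{Twisted differentials}
Let $\fl$ be a Lie algebra graded by $\mathbb N^m\setminus\{0\}$, with finite dimensional pieces. We call the total degree the \emph{length}. In all our examples $\dim\fl_S$ depends only on $|S|$, and not on $m$. We write $\fl(s)=\sum_j\dim\fl_{[j]}\,s^j/j!$ for the exponential generating series. For example $L(s)=-\log(1-s)$.

For $h\in H$ let $\kappa(h)$ be the derivation of the symmetric algebra $K(\fl)$ that sends $a\otimes w$ to $\mathrm{length}(w)\,ha\otimes w$. For $\fl=L$ this is $\sum_i\kappa_i(h)$. Consider the complex
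\[
\hat K(\fl)_S=\big(K(\fl)_S[[t]],\ d_0+t\kappa(\xi)\big).
\]
The group $\cP$ acts on it, if we let it act on $t$ by the character for which $t\xi$ is invariant. The module $H^0(\hat K(\fl)_S)$ is torsion free, as there are no terms of negative degree. We define
\[
\Lambda(\fl)_S=H^0(\hat K(\fl)_S)/t\ \subset\ H^0(K(\fl)_S).
\]

\begin{lemma}\label{lem:twist}
The cohomology $H^{>0}(\hat K(\fl)_S)$ is finite dimensional, and $H^0(\hat K(\fl)_S)$ is free of finite rank over $\Q[[t]]$. The exponential generating series of $\Lambda(\fl)$ is $\exp(\theta\,\fl(s))$, and
\[
\Lambda(\fl'\times\fl'')_S=\bigoplus_{S=S'\sqcup S''}\Lambda(\fl')_{S'}\otimes\Lambda(\fl'')_{S''}.
\]
\end{lemma}

\begin{proof}
The quasi-isomorphism $A\to H\oplus\nu$ induces a quasi-isomorphism modulo $t$, and hence on $\hat K$. After replacing $A$ by $H\oplus\nu$ the complex has finite rank. Invert $t$ and filter by the number of factors. On each factor the differential becomes a nonzero multiple of the surjection $\xi\cup-\colon H\to\nu$, whose kernel has dimension $\theta$. This proves all statements but the last. There the right-hand side is contained in the left-hand side, and the dimensions agree.
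\end{proof}

\subsection{Separating the Lie words by length}

\begin{lemma}\label{lem:scales}
Let $Q\neq0$ be a representation of $\cP$ and $\epsilon>0$. For all large $m$ there is a finite chain of multigraded subalgebras $L=L^0\supset L^1\supset\dots\supset0$, each an ideal in the preceding one, with the following property. For $\fl=\prod_iL^i/L^{i+1}$, the $\theta_m$-dimensional representation $\Lambda(\fl)_{[m]}$ has a filtration whose quotients are of the form $Q\otimes E$, except for some of total dimension at most $\epsilon\,\theta_m$.
\end{lemma}

\begin{proof}
Choose $c_1,\dots,c_e$ as in Lemma \ref{lem:tensor}, extend this sequence periodically, and let $c$ be its maximum. Put $\ell_i=(2c)^{i-1}$, and let $Y_i\subset L$ be spanned by the Lie words whose length lies in $[\ell_i,2\ell_i)$. Then
\[
Y_i(s)=\sum_{\ell_i\leq j<2\ell_i}\frac{s^j}{j},\qquad\tfrac12\leq Y_i(1)\leq1 .
\]
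By the Shirshov--Witt theorem $L_{\geq\ell_i}$ is free, on a multigraded space of generators that contains $Y_i$. Killing the remaining generators gives a surjection from $L_{\geq\ell_i}$ onto the free $c$-step nilpotent Lie algebra $\fl_i$ on $Y_i$. Its kernel $\fr_i$ contains $L_{\geq\ell_{i+1}}$. For a number $r$ to be chosen we use the chain
\[
L=L_{\geq\ell_1}\supset\fr_1\supset L_{\geq\ell_2}\supset\fr_2\supset\dots\supset\fr_{re}\supset0 .
\]
Thus $\fl=\fl_1\times\dots\times\fl_{re}\times\fl'$ for some $\fl'$. Since $\fl(s)=L(s)$, the generating series of $\Lambda(\fl)$ is $(1-s)^{-\theta}$, and $\dim\Lambda(\fl)_{[m]}=\theta_m$.

Choose a multihomogeneous basis of $Y_i$. Every set of $c_i$ basis elements whose supports partition $S$ gives a direct summand of $K(\fl_i)_S$ isomorphic to $K(\Lie(y_1,\dots,y_{c_i}))_{[c_i]}$, and this summand is stable under $\kappa(\xi)$. We claim that its subspace $R_{c_i}$ lies in $\Lambda(\fl_i)_S$. Indeed, the subcomplex $K_B$ is stable under $\kappa(\xi)$ and has no higher cohomology, so all its $0$-cocycles extend to cocycles for the twisted differential. The claim follows because $\Lambda(\fl_i)_S$ is $\cP$-stable. The number of copies of $R_{c_i}$ obtained in this way has generating series $Y_i(s)^{c_i}/c_i!$.

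Divide the indices $1,\dots,re$ into $r$ consecutive batches of $e$ indices. For a batch $I$, the generating series of $\Lambda(\prod_{i\in I}\fl_i)$ is
\[
F_I(s)=\exp\Big(\theta\sum_{i\in I}\sum_{j=1}^c\frac{Y_i(s)^j}{j}\Big).
\]
By Lemma \ref{lem:tensor}, these representations have filtrations in which quotients with generating series
\[
G_I(s)=\dim Q\cdot\prod_{i\in I}\frac{Y_i(s)^{c_i}}{c_i!}
\]
are twists of $Q$. By the bounds on $Y_i(1)$, we have $G_I(1)/F_I(1)\geq\delta$ for some $\delta>0$ that depends neither on $I$ nor on $r$.

Now take the product filtration on $\Lambda(\fl)$, using Lemma \ref{lem:twist}. A quotient has the form $Q\otimes E$ as soon as one batch contributes a twist of $Q$. The remaining quotients have generating series
\[
(1-s)^{-\theta}\prod_I\big(1-G_I(s)/F_I(s)\big).
\]
The product is an entire function. Hence the ratio of the $m$-th coefficient of this series to that of $(1-s)^{-\theta}$ tends to the value of the product at $s=1$, which is at most $(1-\delta)^r$. It remains to choose $r$ with $(1-\delta)^r<\epsilon$.
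\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}
For (2), fix $\epsilon$, choose $Q$ as in (c), and take $m$ and $\fl$ as in Lemma \ref{lem:scales}. For (1), take any $m$ and $\fl=L$. Let $J$ be a positive integer. Below, $O(1)$ stands for a bound independent of $J$.

\emph{Step 1: Degenerating the complex.} Filter $\bigoplus_NK'_N$ by the powers of the ideal $(t_1^J,t_2-t_1,\dots,t_m-t_1)$. The associated graded complex is a polynomial ring, with one generator of degree $J$ and $m-1$ generators of degree one, tensored with $\bigoplus_MC_M(L)$. Here
\[
C_M(\fg)=\bigoplus_{j<J}\Sym^{M-j}H\cdot t^j\otimes K(\fg)_{[m]},\qquad d=d_0+t\sum_\alpha\frac{\partial}{\partial h_\alpha}\kappa(h_\alpha),\qquad t^J=0.
\]
Next, if $\fr\subset\fg$ is a multigraded ideal, then $F^0=\fg$ and $F^w=\fr_{\geq w}$ for $w\geq1$ define a filtration of $\fg$ with associated graded Lie algebra $\fg/\fr\times\fr$. Applying this repeatedly replaces $C_M(L)$ by $C_M(\fl)$. Let $K''_N$ be the resulting complex. All these filtrations are $\cA$-stable and finite for each $N$, and their number does not depend on $J$.

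\emph{Step 2: Homogeneous bundles.} A representation $E$ of $\cP$ defines a homogeneous vector bundle $\mathcal E$ on the space $\mathbb P=\cA/\cP$ of lines in $H$. Put
\[
\Gamma_M(E)=H^{2g-1}\big(\mathbb P,\mathcal E\otimes\omega_{\mathbb P}(-M)\big).
\]
For large $M$ the other cohomology groups vanish, so that $\Gamma_M$ preserves the exactness of any given sequence. We have $\Gamma_M(\Q)=\Sym^MH$ and $\Gamma_M(Q\otimes E)=Q\otimes\Gamma_M(E)$. Resolve $\mathcal E$, equivariantly for $\mathrm{Sp}(H)$, by finitely many sums of bundles $V\otimes\cO(a)$. Then \eqref{equ:CG} gives
\begin{equation}\label{equ:size}
\|\Gamma_M(E)\|=\dim E\cdot\frac{M^{g-1}}{(g-1)!}+O(M^{g-2}).
\end{equation}

For $M\geq J$, the complex $C_M(\fl)$ is obtained by applying $\Gamma_M$ termwise to $\hat K(\fl)_{[m]}/t^J$. The terms of the latter correspond to sums of the bundles $\cO(j)$ with $0\leq j<J$, whose twists by $\omega_{\mathbb P}(-M)$ have only top cohomology. Comparing the two hypercohomology spectral sequences, we get for large $M$
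\[
H^i(C_M(\fl))=\Gamma_M(E^i),\qquad E^i=H^i\big(\hat K(\fl)_{[m]}/t^J\big).
\]
The polynomial ring of Step 1 has Hilbert series $(1-z^J)^{-1}(1-z)^{1-m}$. By \eqref{equ:size}, a subquotient $E$ of $E^i$ therefore contributes subquotients of $H^i(K''_N)$ whose sizes have density $\dim E/J$.

\emph{Step 3: Counting.} By Lemma \ref{lem:twist} we have $\dim E^{>0}=O(1)$. So
\[
\big[\|H^{>0}(K'_N)\|\big]\leq\big[\|H^{>0}(K''_N)\|\big]=O(1)/J.
\]
Letting $J\to\infty$ proves (1).

By the same lemma, $E^0$ is an iterated extension of $J$ twists of $\Lambda(\fl)_{[m]}$ and a representation of dimension $O(1)$. We apply (c) to the quotients of the form $Q\otimes E$ in Lemma \ref{lem:scales}, and (b) to all others. This gives
\[
\big[b(H^0(K''_N))\big]\leq(1+C)\,\epsilon\,\theta_m+O(1)/J .
\]
For each filtration of Step 1, the associated graded of $H^0$ of the filtered complex is a subrepresentation of $H^0$ of the associated graded complex. The size of the quotient is at most that of $H^1$ of the associated graded complex, and hence at most $\|H^1(K''_N)\|$. By (a) and (b), the same bound therefore holds for $[b(V_N)]$. Letting $J\to\infty$ gives $[b(V_N)]\leq(1+C)\,\epsilon\,\theta_m$ for all large $m$, which proves (2). \hfill\qed

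\section{Application: Faithfulness of the action}

\subsection{A weighted Euler characteristic}
The orbifold Euler characteristic of the handlebody group vanishes, because of the tori in \eqref{equ:Hk}. We therefore count one weight at a time.

\begin{lemma}\label{lem:euler}
For every $m$,
\[
\liminf_{z\to1^-}\,(1-z)^{m+g}\sum_Nz^N\dim\HH_\bullet(V_N)\ \geq\ \frac{(2g-2)!}{2^g\,g!}\,\theta_m .
\]
\end{lemma}

\begin{proof}
Let $\chi(q,z)$ be the Euler characteristic of $\bigoplus_N\HH_\bullet(H^\bullet(K'_N))$, where $z$ records $N$ and $q$ records minus the weight. We compute it from Proposition \ref{prop:ss}(1).

Let $G\in\cG_{g,1}$ and $\gamma\in\Aut(G)$. The meridians have weight one. So $H$ has the two weight pieces $H^1(G)$ and $q\,H_1(G)$, and $\nu$ counts as $q$. The graded supertrace of $\gamma$ on the cohomology of $\bigoplus_NK'_N$ is therefore
\[
T_\gamma(q,z)=\frac{\tau_\gamma(\tau_\gamma+1)\cdots(\tau_\gamma+m-1)}{(1-z)^m\det(1-z\gamma\mid H^1(G))\,\det(1-zq\gamma\mid H_1(G))},
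\]
where $\tau_\gamma=(1+q)\operatorname{tr}(\gamma\mid H^1(G))-q$. Here the numerator comes from $K(L)_{[m]}$, the factor $(1-z)^{-m}$ from the $t_i$, and the determinants from $\Sym(H)$. Let $P_{G,\gamma}(q)$ be the graded supertrace of $\gamma$ on $H_\bullet(\fk_G)$, a Laurent polynomial. Since $\fk_G$ acts nilpotently,
\[
\chi(q,z)=\sum_{\mathbf G=(G_0\to\dots\to G_p)}\frac{(-1)^p}{|\Aut\mathbf G|}\sum_{\gamma\in\Aut\mathbf G}P_{G_0,\gamma}(q)\,T_\gamma(q,z).
\]

The coefficient of a fixed power of $q$ in $T_\gamma$ has a pole at $z=1$ of order at most $m+\dim H^1(G_0)^\gamma$. The automorphism group of a connected graph of loop order $\geq2$ without univalent vertices acts faithfully on $H^1$. So only $\gamma=1$ reaches the order $m+g$. Coefficientwise in $q$ we obtain
\[
\lim_{z\to1}(1-z)^{m+g}\chi(q,z)=\tau_1(\tau_1+1)\cdots(\tau_1+m-1)\sum_{\mathbf G}\frac{(-1)^p}{|\Aut\mathbf G|}\,\frac{P_{G_0,1}(q)}{(1-q)^g}.
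\]

By \eqref{equ:Hk}, $P_{G,1}$ is divisible by $(1-q)^{|EG|}$. We have $|EG|\geq g$, with equality only for the graph with one vertex. Hence the limit is a Laurent polynomial, and only that graph contributes to its value at $q=1$. The graph admits no contraction, it has $2^gg!$ automorphisms, and $\chi(\M_{0,2g+1})=(2g-2)!$. As $\tau_1=\theta$ at $q=1$, the value is
\[
\pm\frac{(2g-2)!}{2^g\,g!}\,\theta_m .
\]
The total dimension is at least the absolute value of the Euler characteristic in the finitely many weights that occur in this Laurent polynomial. Finally, $H^{>0}(K'_N)$ does not contribute to the density, by Theorem \ref{thm:div}(1) and Proposition \ref{prop:est}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}
Consider the spectral sequence \eqref{equ:ssX}. By \eqref{equ:les} and Theorem \ref{thm:div}(1), the representations $H^{\geq2}(K_N)$ are negligible, and so are the kernel and the cokernel of $H^1(K_N)\to V_{N-1}\otimes\nu$. Up to terms of density zero there are thus two rows, namely $\HH_\bullet(V_N)$ for $j=0$ and $\HH_\bullet(V_{N-1})$ for $j=1$.

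Put $b(V)=k_u(\HH_\bullet(V))$. This function satisfies condition (a) of Theorem \ref{thm:div} by Section \ref{sec:conv}, and conditions (b) and (c) by Proposition \ref{prop:est}. Hence
\begin{equation}\label{equ:upper}
[k_u(X_{m,N})]\leq2\,[b(V_N)]=o(\theta_m)\qquad\text{as }m\to\infty .
\end{equation}

For the lower bound we have to check that the two rows do not cancel. Write
\[
h_p(z)=\sum_Nz^N\dim\HH_p(V_N),\qquad e(z)=\sum_Nz^N\dim X_{m,N}.
\]
The only differential between the rows maps $E^2_{p,-1}$ to $E^2_{p-2,0}$. Therefore
\[
z\,h_p(z)\leq e(z)+h_{p-2}(z)+o\big((1-z)^{-m-g}\big).
\]
Since $h_p=0$ unless $0\leq p\leq D$, induction on $p$ gives
\[
\sum_ph_p(z)\leq z^{-D-1}(D+1)^2e(z)+o\big((1-z)^{-m-g}\big).
\]
By Lemma \ref{lem:euler} there is hence a constant $c_g>0$, independent of $m$, such that
\begin{equation}\label{equ:lower}
\liminf_{z\to1^-}\,(1-z)^{m+g}e(z)\geq c_g\,\theta_m .
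\end{equation}
Suppose that $k_u(X_{m,N})\geq\epsilon\dim X_{m,N}$ for all but finitely many $N$. Then \eqref{equ:lower} gives $[k_u(X_{m,N})]\geq\epsilon\,c_g\theta_m$. For large $m$ this contradicts \eqref{equ:upper}. \hfill\qed

\subsection{From marked points to disks}

\begin{lemma}\label{lem:ghost}
Let $n\geq1$. If $u\in U(\grt_1)$ annihilates $H_\bullet(\HMod_g^n)$, then $u^{6g-3}$ annihilates $H_\bullet(\HMod_{g,n})$.
\end{lemma}

\begin{proof}
Compute the chains on $\cX_g^n$ from the bar complexes of the linearized groupoids $\sK_\Gamma^{fr}$. They form a dg module $W$ over the exterior algebra $\Omega=H_\bullet((S^1)^n)$ generated by the $t_{ll}$. The element $u$ acts by a module endomorphism, and $\Q\otimes^{\mathbb L}_\Omega W$ computes $H_\bullet(\HMod_{g,n})$.

The group $\HMod_{g,1}$ acts properly on Teichm\"uller space. So it has a subgroup of finite index with a classifying space of dimension $6g-4$. Pull back
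\[
B\HMod_g^n\to B\HMod_{g,n}\to B\HMod_{g,1}
\]
to this space and filter by its skeleta. Over each cell the torus bundle on the left is trivial, because $\Sigma\setminus\{pt\}$ is parallelizable. Using the transfer, we conclude that in the derived category of $\Omega$ the module $W$ is a retract of an iterated extension of $6g-3$ free modules.

A map out of a free module that is zero on homology is zero in the derived category. By induction, a composite of $k$ maps that are zero on homology vanishes on every retract of an iterated extension of $k$ free modules. (This is the ghost lemma, cf.\ \cite{Ke}.) Hence $u^{6g-3}$ is zero on $W$ in the derived category.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:faithful}}
Let $u\neq0$. Then $u^{6g-3}\neq0$, since $U(\grt_1)$ has no zero divisors. By Theorem \ref{thm:quant} this power acts nontrivially on some $H_\bullet(\HMod_{g,n})$ with $n\geq1$. By Lemma \ref{lem:ghost}, $u$ acts nontrivially on $H_\bullet(\HMod_g^n)$. Composition with an object of $\sP((3))$ gives a $\GRT$-equivariant map $\cX_g^n\to\cX_g^{n+1}$, and deleting the new leg is a left inverse. So $u$ also acts nontrivially for all larger $n$. This proves Theorem \ref{thm:main}.

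Suppose that an element of $\GRT$ acts trivially on all $H_\bullet(\HMod_g^n)$. By the theorem, its adjoint action on $\grt_1$ is trivial. As $\grt_1$ is nonzero in weights $3$ and $5$, the element lies in $\GRT_1$. Each weight component of its logarithm then acts trivially, and hence vanishes. So $\GRT$ acts faithfully. By \cite{W}, $\GRT(\Q)$ is the group of homotopy classes of automorphisms of the cyclic Hopf cooperad $\mathsf{BV}^c$. This gives part (1) of the corollary.

For part (2), write $U=U(\grt_1)$ and fix a weight $w$. The annihilators of $H_\bullet(\HMod_g^n)$ in the finite dimensional space $U_{\leq w}$ decrease with $n$ and have zero intersection. They therefore vanish for large $n$. For such $n$ let $v_1,\dots,v_k$ be a homogeneous basis of $H_\bullet(\HMod_g^n)$. Consider $v=(v_1,\dots,v_k)$ as a vector of weight zero in a sum of $k$ twists of this representation. Then $Uv/U_{>w}v\cong U/U_{>w}$. Every representation of $\GRT$ is a graded $U$-module, and hence a quotient of a finite sum of twists of $U/U_{>w}$ for some $w$. \hfill\qed

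\end{document}
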